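\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, tikz-cd, titlesec}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\titleformat{\section}{\normalfont\Large\centering}{\thesection}{1em}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
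\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\colim}{\varinjlim}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kgl}{\mathrm{KGL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sh}{\mathrm{SH}}
\newcommand{\sm}{\mathrm{Sm}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Motivic Borel-Moore Homology Computes Higher Chow Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor recently showed that, on any separated scheme of finite type over \(\Z\), the exceptional pullbacks of the slices of \(\Kgl\) represent the Bloch-Levine cycle complexes. These complexes are therefore the graded pieces of a filtration on \(\G\)-theory and form a module over \(\A^1\)-motivic cohomology. We give a short proof of the whole theorem. Cycles are identified with homology classes with support by counting ranks, and the resulting cycle class map is shown to be an equivalence by Noetherian induction. The argument needs no niveau filtration and no comparison of Gysin maps.
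\end{abstract}

\tableofcontents

\section{Introduction}

Bloch's higher Chow groups \cite{Blo} have the variance of a Borel-Moore homology theory. On smooth varieties they agree with motivic cohomology, by a theorem of Voevodsky \cite{Voe}. Levine extended the cycle complex and its localization sequence to schemes of finite type over a Dedekind base \cite{LevLoc}. He later related the complex to the slice filtration over a perfect field, by means of the homotopy coniveau tower \cite{LevHC}.

In mixed characteristic, Spitzweck represented the cycle complexes of \emph{smooth} schemes by a motivic spectrum \cite{Spi}, which Bachmann identified with the zeroth slice of \(\Kgl\) \cite{Bac}. The ordinary pullbacks of the slices of \(\Kgl\) give the \(\A^1\)-motivic cohomology of Bachmann-Elmanto-Morrow \cite{BEM}. Taylor \cite{Tay} proved that the exceptional pullbacks give the cycle complexes, with no smoothness, equidimensionality or quasiprojectivity hypothesis.

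Taylor's proof, the only earlier one that we know, has two halves. The first identifies cycles with Borel-Moore classes with support. It computes the simplicial structure on these classes through fundamental classes, refined Gysin maps, and their comparison with pullback in \(\G\)-theory. The second builds niveau filtrations on both sides and a coherent filtered map between them, and then analyzes the graded pieces one generic point at a time.

We keep this division and shorten both halves. For the first, we regard \(f^!\Kgl\) and its filtration as presheaves on smooth \(X\)-schemes. The class of a coherent sheaf then commutes with face maps automatically, and a rank count shows that the classes of structure sheaves form a basis. For the second, we study only the cofibre of the map that forgets supports. This cofibre is a functor of the coefficient spectrum, which lets us fit it into a localization sequence and prove its vanishing by Noetherian induction.

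\subsection{Summary of results}

For \(f \colon X \to \spec \Z\) separated of finite type and \(n \in \Z\), put
\[\Z(n)^\BM(X) = \map_{\sh(X)}\big(\one_X, f^! s^{-n}\Kgl\big)[2n], \qquad H_j^\BM\big(X, \Z(n)\big) = \pi_j\, \Z(n)^\BM(X).\]

\begin{theorem}[{\cite[Theorem 1.1]{Tay}}]\label{thm:main}
The spectra \(\Z(n)^\BM(X)\) lift to \(\D(\Z)\), and the following hold.
\begin{enumerate}
\item Functoriality: a smooth \(g \colon Y \to X\) of relative dimension \(d\) and a proper \(p \colon X \to X'\) induce
\[g^* \colon \Z(n)^\BM(X) \to \Z(n+d)^\BM(Y)[-2d], \qquad p_* \colon \Z(n)^\BM(X) \to \Z(n)^\BM(X').\]

\item Descent: \(\Z(n)^\BM\) sends Nisnevich squares to Cartesian squares.

\item Filtration: \(\G(X)\) has a natural exhaustive and complete filtration \(\cdots \to \fil_{n-1}\G(X) \to \fil_n\G(X) \to \cdots\) with \(\gr_n \G(X) \simeq \Z(n)^\BM(X)[-2n]\). It gives a strongly convergent spectral sequence\footnote{The indexing is that of \cite[\S 3.1]{Tay}, which is the one compatible with (5). The introduction of \cite{Tay} prints \([2n]\) and \(H_{p+q}\) at this point.}
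\[E^2_{p,q} = H^\BM_{p-q}\big(X, \Z(-q)\big) \Longrightarrow \G_{p+q}(X).\]

\item Action: \(\Z(-\star)^\BM(X)\) is a module over the graded \(\mathbb{E}_\infty\)-ring \(\Z(\star)^\A(X)\) in \(\mathrm{Gr}\,\D(\Z)\). The products \(\Z(i)^\A(X) \otimes \Z(n)^\BM(X) \to \Z(n-i)^\BM(X)\) come from a filtered refinement of the action of \(\KH(X)\) on \(\G(X)\).

\item Comparison: there is an equivalence in \(\D(\Z)\)
\[R\Gamma\big(X_\zar, \cZ_{n+1}(X,*)\big) \simeq \Z(n)^\BM(X)[-2n].\]
In particular, \(H_j^\BM\big(X, \Z(n)\big) \cong \mathrm{CH}_{n+1}(X, j-2n)\).
\end{enumerate}
\end{theorem}

Beyond standard foundations, the proof uses the five theorems stated in \S\ref{sec:prelim}. Each of them is also an input to \cite{Tay}. No result proved in \cite{Tay} is used.

\subsection{Notation and conventions}

Schemes are separated and of finite type over \(\Z\), except for varieties over an explicitly named field. The structure morphism of a scheme is denoted \(f\). A closed subset carries its reduced structure when one is needed. If \(x \in X\) lies over \(\mathfrak{p} \in \spec\Z\), we set
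\[\delta(x) = \mathrm{trdeg}\big(\kappa(x)/\kappa(\mathfrak{p})\big) - \mathrm{ht}\,\mathfrak{p}, \qquad \delta(X) = \max_{x \in X}\delta(x), \qquad \delta(\varnothing) = -\infty.\]
Thus \(\delta(X) = \dim X - 1\). We write \(Z_d(X)\) for the free Abelian group on the integral closed subschemes of \(X\) with \(\delta = d\). A spectrum or complex is \emph{discrete} if its homotopy is concentrated in degree zero. Colimits over positive integers \(N\) are ordered by divisibility.

\subsection{Outline}

\begin{enumerate}
\item[\S\ref{sec:prelim}] We fix notation for supports and state the results that we quote.
\item[\S\ref{sec:fil}] We prove (1)--(4), apart from convergence, and compute the top step of the filtration.
\item[\S\ref{sec:A}] We identify the cycle complex with a simplicial spectrum of classes with support.
\item[\S\ref{sec:B}] We show that forgetting supports is a local equivalence, and deduce (5) and convergence.
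\end{enumerate}

\subsection{Attribution}

The theorem and the filtration are Taylor's, and the formal arguments of \S\S\ref{sec:formal}--\ref{sec:action} are essentially those of \cite{Tay}. Building a cycle class map from classes supported on \(X \times \Delta^\bullet\) is an idea of Bloch \cite{BloBei}, also used in \cite{GL} and \cite[\S 3]{Spi}. The simplicial spectrum involved is a version of the towers of \cite{FS, LevHC}, and is called the spectral replacement in \cite{Tay}. We also take from \cite{Tay} the use of \(\G_0\) to control multiplicities, and the choice of Levine's two theorems as the geometric input. Reduction to fields by localization is a familiar technique for cycle complexes; see for instance \cite{Gei}. Our contribution is the way these ideas are combined in \S\S\ref{sec:top}--\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic spectra and supports}

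We use the six functors on \(\sh\) freely \cite{Ay, CD}, and write \(\T\) for the Tate object. An object \(E \in \sh(X)\) defines an \(\A^1\)-invariant Nisnevich sheaf of spectra \(E(Y) = \map(M_X(Y), E)\) on \(\sm_X\). For \(W \subset Y\) closed, put
\[E^W(Y) = \fib\big(E(Y) \to E(Y - W)\big).\]
For \(F \in \sh(\Z)\) and any scheme \(X\), put
\[F^\BM(X) = (f^!F)(X) \simeq \map_{\sh(\Z)}(f_!\one_X, F).\]
This preserves limits in \(F\). It also preserves colimits, because \(f_!\one_X\) is compact \cite[\S 4.2]{CD}. A closed subscheme \(Z \subset X\) gives a fibre sequence
\begin{equation}\label{eq:loc}
F^\BM(Z) \to F^\BM(X) \to F^\BM(X - Z).
\end{equation}

Let \(U \subset X\) be open, let \(g \colon U \times \Delta^q \to X\) be the projection, where \(\Delta^q \cong \A^q\) is the algebraic simplex, and let \(i \colon W \hookrightarrow U \times \Delta^q\) be closed. Localization gives \(E^W(U \times \Delta^q) \simeq \map(\one_W, i^!g^*E)\), and smooth purity gives \(g^* \simeq \T^{-q} \otimes g^!\). Hence there is an equivalence
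\begin{equation}\label{eq:supp}
(f^!F)^W(U \times \Delta^q) \simeq (\T^{-q} \otimes F)^\BM(W),
\end{equation}
natural in \(F\). We will not need any naturality in \(U\), \(q\) or \(W\).

Finally, for \(F \in \sh(\Z)\) with pullback \(F_\Q \in \sh(\Q)\), and \(Y \in \sm_\Z\), continuity \cite[\S 4.3]{CD} gives
\begin{equation}\label{eq:cont}
\colim_N F\big(Y[1/N]\big) \simeq F_\Q(Y_\Q).
\end{equation}

\subsection{The slices of KGL}

Let \(\fil^\star\Kgl\) be the slice filtration of \(\Kgl \in \sh(\Z)\), with graded pieces \(s^\star\Kgl\). It is an exhaustive filtration and a filtered \(\mathbb{E}_\infty\)-ring \cite[\S 13.4]{BH}. Bott periodicity identifies \(\T^a \otimes \fil^\star\Kgl\) with \(\fil^{\star + a}\Kgl\). As in \cite{Tay}, we write
\[\Z(j)^\A(X) = (f^*s^j\Kgl)(X)[-2j].\]
By \cite[Theorem 9.3]{BEM}, this agrees with the complex defined by the slices of \(\Kgl_X\). We need the following facts from \cite[\S\S 4, 9]{BEM}. The second plays no role in the proof of (5).

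\begin{theorem}[Low weights and completeness]\label{thm:weights}
\leavevmode
\begin{enumerate}
\item If \(V\) is connected and smooth over \(\Z\) or over some \(\F_\ell\), then \(\Z(j)^\A(V) = 0\) for \(j < 0\), and \(\Z(0)^\A(V)\) is the discrete ring \(\Z\).
\item If \(Y \in \sm_\Z\), then \(\varprojlim_j (\fil^j\Kgl)(Y) = 0\).
\end{enumerate}
\end{theorem}

\begin{theorem}[Frankland-Spitzweck]\label{thm:purity}
For \(i \colon \spec\F_\ell \hookrightarrow \spec\Z\), the purity transformation \(\T^{-1} \otimes i^* \to i^!\) is an equivalence on \(s^0\Kgl\), and hence on each of its twists \(s^j\Kgl\).
\end{theorem}

This is \cite[Proposition A.3]{FrSp} for the ring \(\Z_{(\ell)}\), since \(s^0\Kgl\) is Spitzweck's spectrum \cite{Bac}.

\subsection{G-theory with supports}

\begin{theorem}[Jin {\cite[\S\S 2.2, 3.1]{Jin}}]\label{thm:jin}
For every scheme \(X\), the object \(f^!\Kgl \in \sh(X)\) represents \(\G\)-theory. Its values on \(\sm_X\) are connective, and its underlying presheaf of spaces sends \(Y\) to the \(\mathrm{K}\)-theory of \(\D^b_{\mathrm{coh}}(Y)\), with morphisms acting by derived pullback.
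\end{theorem}

By localization, \(\pi_0 (f^!\Kgl)^W(Y)\) is therefore the Grothendieck group of bounded coherent complexes on \(Y\) supported on \(W\), compatibly with derived pullback and with enlarging \(W\). By d\'evissage this group is \(\G_0(W)\), and it is generated by the classes \([\cO_C]\) of the integral closed subschemes \(C \subset W\) \cite[\S\S 5, 7]{Qu}. When \(\delta(W) \leq d\), taking lengths at the points with \(\delta = d\) defines a homomorphism
\[\cyc \colon \G_0(W) \to Z_d(W).\]
It sends \([\cO_C]\) to \([C]\) if \(\delta(C) = d\), and to zero otherwise.

\subsection{The cycle complex and Levine's theorems}

\begin{definition}[Admissible supports]
Fix \(n \in \Z\). Let \(\cS_n(X,q)\) be the poset of closed subsets \(W \subset X \times \Delta^q\) such that
\[\delta\big(W \cap (X \times \Delta^r)\big) \leq n + r\]
for every face \(\Delta^r \subset \Delta^q\), including \(\Delta^q\) itself.
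\end{definition}

These families are stable under finite unions, closed subsets, restriction to opens of \(X\), and inverse image along the structure maps of \(\Delta^\bullet\). The Bloch-Levine cycle groups are
\begin{equation}\label{eq:cycles}
z_{n+1}(X,q) = \colim_{W \in \cS_n(X,q)} Z_{n+q}(W).
\end{equation}
A coface, a codegeneracy or an open embedding \(h\) acts by sending \([C]\) to the cycle of the scheme \(h^{-1}(C)\). The associated complexes \(z_{n+1}(U,*)\), for \(U \subset X\) open, form \(\cZ_{n+1}(X,*)\). Its Zariski hyperhomology is by definition \(\mathrm{CH}_{n+1}(X,*)\).

\begin{theorem}[Localization {\cite[Theorem 1.7]{LevLoc}}]\label{thm:levloc}
Let \(Z \subset X\) be a closed subscheme with complement \(U\), and let \(p\) be a prime. Then
\[\colim_{p \nmid N} z_{n+1}\big(Z[1/N],*\big) \to \colim_{p \nmid N} z_{n+1}\big(X[1/N],*\big) \to \colim_{p \nmid N} z_{n+1}\big(U[1/N],*\big)\]
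is a fibre sequence in \(\D(\Z)\).
\end{theorem}

This is the stalk at \(p\) of Levine's triangle of sheaves on \(\spec\Z\).

For \(V\) smooth over a field, let \(\cS^{(c)}(V,q)\) be the poset of closed subsets of \(V \times \Delta^q\) that meet every face \(V \times \Delta^r\) in codimension at least \(c\).

\begin{theorem}[Homotopy coniveau]\label{thm:levhc}
Let \(k\) be a perfect field, let \(V\) be smooth over \(k\), and let \(E \in \sh(k)\) be \(c\)-effective. Then
\[\Big|\colim_{W \in \cS^{(c)}(V,\bullet)} E(V \times \Delta^\bullet - W)\Big| \simeq 0.\]
\end{theorem}

For \(c \leq 0\) this is trivial. For \(c > 0\), the left side is the cofibre of Levine's map \(E^{(c)}(V) \to E(V)\), which he identifies with \((\fil^c E)(V) \to E(V)\) \cite[Theorems 7.1.1 and 9.0.3]{LevHC}. See also \cite[Lemma 2.2 and Theorem 3.1]{LevConv}.

\section{The Filtration on G-Theory}\label{sec:fil}

\subsection{Formal properties}\label{sec:formal}

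\begin{definition}
Identify \(\G(X)\) with \(\Kgl^\BM(X)\) by Theorem \ref{thm:jin}, and set
\[\fil_n\G(X) = (\fil^{-n}\Kgl)^\BM(X).\]
By exactness, \(\gr_n\G(X) = (s^{-n}\Kgl)^\BM(X) = \Z(n)^\BM(X)[-2n]\).
\end{definition}

The global sections of \(s^0\Kgl\) are the discrete ring \(\Z\), by Theorem \ref{thm:weights}. So \(s^\star\Kgl\) is a graded \(\mathbb{E}_\infty\)-algebra over \(\Z\), and the presheaves defined by \(f^*s^j\Kgl\) and \(f^!s^j\Kgl\) take values in \(\D(\Z)\).

\begin{proposition}\label{prop:formal}
The filtration \(\fil_\star\G(X)\) is exhaustive and complete. It is covariant for proper maps, and contravariant for smooth maps up to a shift by the relative dimension. Parts (1) and (2) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:weights}(2) and periodicity, there are no maps from any generator \(\T^a \otimes M_\Z(Y)[b]\) of \(\sh(\Z)\) to \(\varprojlim_j \fil^j\Kgl\). So the slice filtration is complete as well as exhaustive. The functor \(F \mapsto F^\BM(X)\) preserves both properties.

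For \(p\) proper, the counit \(p_*p^! \simeq p_!p^! \to \mathrm{id}\) gives \(p_* \colon F^\BM(X) \to F^\BM(X')\).

Pointed \(\mathbb{P}^\infty\) is \(1\)-effective, so the orientation of \(\Kgl\) lifts uniquely to \(\fil^0\Kgl\). Let \(F\) be a \(\fil^0\Kgl\)-module and \(g \colon Y \to X\) be smooth of relative dimension \(d\). Smooth purity and the Thom isomorphism give \(g^*f^!F \simeq (fg)^!(\T^{-d} \otimes F)\), and hence a map \(g^* \colon F^\BM(X) \to (\T^{-d} \otimes F)^\BM(Y)\). Both \(p_*\) and \(g^*\) are natural in \(F\). Applying them to \(\fil^{-n}\Kgl\) and \(s^{-n}\Kgl\) proves the naturality of the filtration and (1).

For \(Y\) \'etale over \(X\) we have \(F^\BM(Y) = (f^!F)(Y)\). Since \(f^!F\) is a Nisnevich sheaf, (2) follows.
\end{proof}

\subsection{The module structure}\label{sec:action}

\begin{proposition}
Part (4) of Theorem \ref{thm:main} holds.
\end{proposition}

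\begin{proof}
The projection formula makes \(f_!\) linear over \(\sh(\Z)\), so its right adjoint \(f^!\) is lax linear. Thus \(f^!\fil^\star\Kgl\) is a filtered module over \(f^*\fil^\star\Kgl\). On global sections, this refines the action of \(\KH(X) = (f^*\Kgl)(X)\) on \(\G(X)\).

Passage to graded pieces is symmetric monoidal. It makes \(\Z(-\star)^\BM(X)[2\star]\) a module over \(\Z(\star)^\A(X)[2\star]\) in \(\mathrm{Gr}\,\D(\Z)\). Now apply the shearing functor \((M_j) \mapsto (M_j[-2j])\), which is symmetric monoidal on \(\mathrm{Gr}\,\D(\Z)\) \cite[\S 3.3]{Rak}.
\end{proof}

\subsection{The top of the filtration}\label{sec:top}

\begin{definition}
A scheme is \emph{elementary} if it is integral, and is smooth with trivial tangent bundle over \(\Z\) or over some \(\F_\ell\).
\end{definition}

Prime fields are perfect, so by generic smoothness every generic point of a reduced scheme has an elementary open neighborhood.

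\begin{lemma}[Induction principle]\label{lem:ind}
Suppose that a property of schemes holds for \(\varnothing\) and for some nonempty open of each elementary scheme. Suppose that it holds for \(X\) whenever it holds for a closed subscheme \(Z \subset X\) and for \(X - Z\). Then it holds for all schemes.
\end{lemma}

\begin{proof}
By Noetherian induction, assume it for all proper closed subschemes of \(X \neq \varnothing\). If \(X\) is not reduced, take \(Z = X_{\mathrm{red}}\). Otherwise \(X\) has a nonempty open with the property, and we take \(Z\) to be its complement.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose that \(\delta(W) \leq d\), and let \(r\) be the rank of \(Z_d(W)\).
\begin{enumerate}
\item \(\gr_m\G(W) = 0\) for \(m > d\), and \(\fil_d\G(W) \to \G(W)\) is an equivalence.
\item \(\gr_d\G(W)\) is discrete and free of rank \(r\), and \(\pi_0\fil_d\G(W) \to \pi_0\gr_d\G(W)\) is surjective.
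\end{enumerate}
\end{lemma}

\begin{proof}
Let \(V\) be elementary and \(e = \delta(V)\). Its relative dimension is \(e\) if it is smooth over \(\Z\), and \(e+1\) if it is smooth over \(\F_\ell\). In either case, smooth purity and Theorem \ref{thm:purity} give a natural transformation \(\T^e \otimes f^* \to f^!\) that is invertible on the slices of \(\Kgl\). So we have a commutative square in \(\sh(V)\):
\begin{equation}\label{eq:pure}
\begin{tikzcd}
f^*\fil^{e-m}\Kgl \ar[r] \ar[d] & f^!\fil^{-m}\Kgl \ar[d]\\
f^*s^{e-m}\Kgl \ar[r, "\sim"] & f^!s^{-m}\Kgl.
\end{tikzcd}
\end{equation}
By Theorem \ref{thm:weights}(1), \(\gr_m\G(V) = 0\) for \(m > e\), and \(\gr_e\G(V) \simeq \Z\). The generator of this group lifts to \(\pi_0\fil_e\G(V)\), because the unit of \(s^0\Kgl\) lifts to \(\fil^0\Kgl\).

Using \eqref{eq:loc}, apply Lemma \ref{lem:ind} to the property ``if \(\delta(W) < m\), then \(\gr_m\G(W) = 0\)''. This gives the first claim of (1), and exhaustiveness gives the second.

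For (2) we may assume \(W\) reduced, by \eqref{eq:loc}. Choose a closed \(W' \subset W\) with \(\delta(W') < d\) whose complement is a disjoint union of \(r\) elementary schemes with \(\delta = d\). We have just proved (2) for \(W - W'\). By (1), \(\gr_d\G(W') = 0\) and \(\pi_{-1}\fil_d\G(W') = \G_{-1}(W') = 0\). Hence restriction from \(W\) to \(W - W'\) is an equivalence on \(\gr_d\G\) and is surjective on \(\pi_0\fil_d\G\). This proves (2) for \(W\).
\end{proof}

\section{Comparison A: Cycles as Classes with Support}\label{sec:A}

From now on \(n\) is fixed. For a scheme \(X\), consider the diagram in \(\sh(X)\)
\begin{equation}\label{eq:roof}
\cG = f^!\Kgl \longleftarrow \cF = f^!\fil^{-n}\Kgl \longrightarrow \cE = f^!s^{-n}\Kgl.
\end{equation}
We write \(\cE_X\) when the scheme needs to be named. Note that \(\cE(U) = \gr_n\G(U)\) for \(U \subset X\) open.

\subsection{Forgetting supports}

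\begin{construction}\label{con:eps}
For \(U \subset X\) open, let \(P(U,q)\) be the pro-object
\[\{U \times \Delta^q - W\}_{W \in \cS_n(U,q)}\]
of \(\sm_X\). The inclusions \(P(U,q) \to U \times \Delta^q\) are natural in \(U\) and \([q]\), as maps in the ordinary category \(\mathrm{Pro}(\sm_X)\). Every presheaf on \(\sm_X\) extends canonically to pro-objects by filtered colimits \cite[Proposition 5.3.5.10]{HTT}. For \(E \in \sh(X)\), we may therefore define
\[E_{(n)}(U,q) = \fib\Big(E(U \times \Delta^q) \to E\big(P(U,q)\big)\Big) \simeq \colim_{W \in \cS_n(U,q)} E^W(U \times \Delta^q).\]
Realization and \(\A^1\)-invariance give a fibre sequence
\begin{equation}\label{eq:eps}
\big|E_{(n)}(U,\bullet)\big| \xrightarrow{\ \epsilon\ } E(U) \longrightarrow \big|E\big(P(U,\bullet)\big)\big|,
\end{equation}
which is a functor of the pair \((E,U)\). For \(E = \cE\), the construction takes place in \(\D(\Z)\).
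\end{construction}

\subsection{The class of a cycle}

\begin{construction}\label{con:nu}
Let \(Y = U \times \Delta^q\), \(d = n + q\) and \(W \in \cS_n(U,q)\). By \eqref{eq:supp} and periodicity, the diagram \(\cG^W(Y) \leftarrow \cF^W(Y) \to \cE^W(Y)\) is equivalent to
\[\G(W) \longleftarrow \fil_d\G(W) \longrightarrow \gr_d\G(W).\]
So Lemma \ref{lem:top} shows that \(\cE^W(Y)\) is discrete and free of the same finite rank as \(Z_d(W)\). It also provides a surjection
\[\nu \colon \G_0(W) = \pi_0\cG^W(Y) \xleftarrow{\ \sim\ } \pi_0\cF^W(Y) \twoheadrightarrow \pi_0\cE^W(Y).\]
The first identification here is the one described after Theorem \ref{thm:jin}, and the two arrows are induced by the maps of presheaves \eqref{eq:roof}. Consequently \(\nu\) commutes with enlarging \(W\), and with pullback along open embeddings and the structure maps of \(\Delta^\bullet\). Define
\[\cl \colon Z_d(W) \to \pi_0\cE^W(Y), \qquad \cl[C] = \nu[\cO_C].\]
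\end{construction}

\begin{lemma}\label{lem:cl}
We have \(\nu = \cl \circ \cyc\), and \(\cl\) is an isomorphism.
\end{lemma}

\begin{proof}
We check the formula on the generators \([\cO_C]\). If \(\delta(C) = d\), it is the definition of \(\cl\). If \(\delta(C) < d\), then \(\nu[\cO_C]\) comes from \(\pi_0\cE^C(Y) = 0\), so both sides vanish. Since \(\nu\) is surjective, so is \(\cl\). A surjection between free Abelian groups of the same finite rank is an isomorphism.
\end{proof}

\begin{theorem}[Equivalence A]\label{thm:A}
The maps \(\cl\) define an equivalence \(z_{n+1}(-,\bullet) \simeq \cE_{(n)}(-,\bullet)\) of simplicial \(\D(\Z)\)-valued presheaves on \(X_\zar\).
\end{theorem}

\begin{proof}
Take the colimit over \(W\) in Lemma \ref{lem:cl}. By \eqref{eq:cycles}, \(\cE_{(n)}(U,q)\) is discrete and \(\cl\) identifies it with \(z_{n+1}(U,q)\). Discrete objects of \(\D(\Z)\) form an ordinary category. So it remains only to check that \(\cl\) commutes with \(h^*\) on a generator \([C]\), where \(h\) is an open embedding, a codegeneracy or a coface.

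In the first two cases \(h\) is flat. In the third, \(h\) is the inclusion of a Cartier divisor \(t_i = 0\), and the integral scheme \(C\) is not contained in this divisor because \(C \in \cS_n(U,q)\) and \(\delta(C) = n+q\). In all cases, then, \(Lh^*\cO_C = \cO_{h^{-1}(C)}\). Therefore
\[h^*\cl[C] = h^*\nu[\cO_C] = \nu[\cO_{h^{-1}(C)}] = \cl\big(\cyc[\cO_{h^{-1}(C)}]\big) = \cl\big(h^*[C]\big). \qedhere\]
\end{proof}

\section{Comparison B: Vanishing of the Defect}\label{sec:B}

\begin{definition}
The \emph{defect} of a scheme \(X\) is
\[Q(X) = \big|\cE_X\big(P(X,\bullet)\big)\big|.\]
For a prime \(p\), put \(Q_p(X) = \colim_{p \nmid N} Q\big(X[1/N]\big)\).
\end{definition}

Since \(\cE_X\) restricts to \(\cE_U\) on an open \(U\), Theorem \ref{thm:A} and \eqref{eq:eps} give a fibre sequence of \(\D(\Z)\)-valued presheaves on \(X_\zar\),
\begin{equation}\label{eq:defect}
\cZ_{n+1}(X,*) \longrightarrow \gr_n\G(-) \longrightarrow Q(-).
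\end{equation}
We will show that \(Q_p\) vanishes by checking the hypotheses of Lemma \ref{lem:ind}.

\subsection{Localization}

\begin{lemma}\label{lem:Qloc}
For a closed embedding \(i \colon Z \hookrightarrow X\) with complement \(U\), there is a fibre sequence \(Q_p(Z) \to Q_p(X) \to Q_p(U)\).
\end{lemma}

\begin{proof}
Put \(\cE' = i_*i^!\cE = i_*\cE_Z\). This object vanishes over \(U\). Applying the functoriality of \(\epsilon\) to the counit \(\cE' \to \cE\) and the inclusion \(U \subset X\) therefore gives a diagram
\[\begin{tikzcd}
{\lvert \cE'_{(n)}(X,\bullet) \rvert} \ar[r] \ar[d, "\epsilon"] & {\lvert \cE_{(n)}(X,\bullet) \rvert} \ar[r] \ar[d, "\epsilon"] & {\lvert \cE_{(n)}(U,\bullet) \rvert} \ar[d, "\epsilon"]\\
\cE'(X) \ar[r] & \cE(X) \ar[r] & \cE(U)
\end{tikzcd}\]
with compatible nullhomotopies of the rows. It is natural under restriction to the opens \(X[1/N]\). The bottom row is the fibre sequence \eqref{eq:loc}.

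The map \(W \mapsto W_Z = W \cap (Z \times \Delta^q)\) retracts \(\cS_n(X,q)\) onto its subposet \(\cS_n(Z,q)\). Thus \(P(X,\bullet) \times_X Z = P(Z,\bullet)\). Since \(\cE'(Y) = \cE_Z(Y \times_X Z)\), the cofibres of the three columns are \(Q(Z)\), \(Q(X)\) and \(Q(U)\).

The counit identifies \((\cE')^W(X \times \Delta^q)\) with \(\cE^{W_Z}(X \times \Delta^q)\), which is \(Z_{n+q}(W_Z)\) by Lemma \ref{lem:cl}. Under Theorem \ref{thm:A}, the map \(\cE'_{(n)}(X,\bullet) \to \cE_{(n)}(X,\bullet)\) is therefore the inclusion of the cycles supported on \(Z\). So the top row is the realization of
\[z_{n+1}(Z,\bullet) \to z_{n+1}(X,\bullet) \to z_{n+1}(U,\bullet),\]
whose nullhomotopy is unique because the terms are discrete. Now restrict to \(X[1/N]\) and take the colimit over \(N\) prime to \(p\). By Theorem \ref{thm:levloc} the top row becomes a fibre sequence, and hence so does the row of cofibres.
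\end{proof}

\subsection{Elementary schemes}

\begin{lemma}\label{lem:Qelem}
Let \(V\) be elementary. If \(V\) is smooth over \(\F_\ell\), then \(Q(V) = 0\). If \(V\) is smooth over \(\Z\), then \(\colim_N Q\big(V[1/N]\big) = 0\).
\end{lemma}

\begin{proof}
Put \(c = \delta(V) - n\) and \(F = s^c\Kgl\). By \eqref{eq:pure} there is an equivalence \(\cE_V \simeq f^*F\), so we may compute the defect using \(f^*F\). The pullback of \(F\) to any field is \(c\)-effective.

Suppose that \(V\) is smooth over \(\F_\ell\). We have \(\delta(V \times \Delta^r) = n + r + c\), so \(\cS_n(V,q) = \cS^{(c)}(V,q)\). The claim is then Theorem \ref{thm:levhc} for \(k = \F_\ell\).

Suppose that \(V\) is smooth over \(\Z\). A closed subset of \(V \times \Delta^q\) and its intersections with the faces have finitely many irreducible components in total. Those that do not dominate \(\spec\Z\) disappear after inverting some \(N\). For the others, \(\delta\) is the dimension of the generic fibre. Hence taking generic fibres and taking closures are inverse isomorphisms of posets
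\[\colim_N \cS_n\big(V[1/N],q\big) \cong \cS^{(c)}(V_\Q,q).\]
By \eqref{eq:cont}, restriction to the generic fibre is thus an equivalence of simplicial spectra
\[\colim_N F\big(P(V[1/N],\bullet)\big) \xrightarrow{\ \sim\ } \colim_{W \in \cS^{(c)}(V_\Q,\bullet)} F_\Q(V_\Q \times \Delta^\bullet - W).\]
The realization of the right side vanishes by Theorem \ref{thm:levhc} for \(k = \Q\).
\end{proof}

\subsection{The comparison and convergence}

\begin{theorem}[Equivalence B]\label{thm:B}
\(Q_p(X) = 0\) for every scheme \(X\) and every prime \(p\).
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:ind} and \ref{lem:Qloc}, it suffices to find in each elementary \(V\) a nonempty open on which \(Q_p\) vanishes. We use Lemma \ref{lem:Qelem}. If \(V\) is smooth over \(\F_\ell\), each \(V[1/N]\) is \(V\) or \(\varnothing\), so \(Q_p(V) = 0\). If \(V\) is smooth over \(\Z\), then \(V[1/p]\) is nonempty and \(Q_p\big(V[1/p]\big) = \colim_N Q\big(V[1/N]\big) = 0\).
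\end{proof}

\begin{corollary}\label{cor:five}
Part (5) of Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
Given \(x \in X\), choose a prime \(p\) such that \(x\) lies over \(\spec\Z_{(p)}\). If \(U\) is a neighborhood of \(x\), then so is \(U[1/N]\) for \(p \nmid N\). The stalk of \(Q\) at \(x\) is therefore \(\colim_{U \ni x} Q_p(U) = 0\). So the first map of \eqref{eq:defect} is an equivalence on stalks, and hence on Zariski hypercohomology.

Its target \(\gr_n\G(-)\) is a Zariski sheaf on a Noetherian scheme of finite dimension, so it is hypercomplete \cite[\S 3]{CM}. Its hypercohomology is thus its value \(\gr_n\G(X) = \Z(n)^\BM(X)[-2n]\).
\end{proof}

\begin{corollary}[Convergence]
The map \(\fil_n\G(X) \to \G(X)\) is an equivalence for \(n \geq \dim X - 1\), and \(\pi_j\fil_n\G(X) = 0\) for \(n \leq -j - \dim X - 3\). Part (3) of Theorem \ref{thm:main} holds.
\end{corollary}

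\begin{proof}
The first claim is Lemma \ref{lem:top}(1). The groups \(z_{m+1}(U,q)\) vanish for \(q < -m-1\), and \(X_\zar\) has cohomological dimension at most \(\dim X\). By Corollary \ref{cor:five}, \(\gr_m\G(X)\) is therefore \((-m-1-\dim X)\)-connective. By completeness, \(\fil_n\G(X)\) is the limit over \(m < n\) of the spectra \(\fil_n\G(X)/\fil_m\G(X)\), each of which is \((-n-1-\dim X)\)-connective. A sequential limit lowers connectivity by at most one, which gives the second claim.

The two bounds show that the spectral sequence of the filtration converges strongly to \(\G_*(X)\). Its initial terms are
\[E^2_{p,q} = \pi_{p+q}\,\gr_{-q}\G(X) = H^\BM_{p-q}\big(X,\Z(-q)\big).\]
The remaining assertions of (3) were proved in Proposition \ref{prop:formal}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
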